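\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{The optimal interval for the Eulerian transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Eulerian transformation $\A$ is the linear operator that sends $t^n$ to the $n$-th Eulerian polynomial. Brenti conjectured that $\A(f)$ is real-rooted whenever all zeros of $f$ lie in $(-\infty,0]$. Br\"and\'en and Jochemko disproved this, and Athanasiadis showed that it holds for the interval $[-1,0]$. We determine the largest interval $[-c,0]$ for which it holds. The constant $c=2.88\ldots$ is the smallest positive zero of the discriminant of $\A((t+q)^8)$, regarded as a polynomial in $q$. Moreover, for $q\ge0$ the polynomials $\A((t+q)^n)$ are real-rooted for all $n$ if and only if $q\le c$.
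\end{abstract}

\maketitle

\section{Introduction}

The \emph{Eulerian polynomial} $A_n(t)$ enumerates the permutations $w$ of $\{1,\ldots,n\}$ by the number of indices $i$ with $w(i)\ge i$. Thus
\[
A_0=1,\qquad A_1=t,\qquad A_2=t+t^2,\qquad A_3=t+4t^2+t^3 .
\]
Its zeros are real and simple, and the nonzero zeros of consecutive Eulerian polynomials strictly interlace~\cite{Frobenius}. Brenti~\cite{Brenti} conjectured that the \emph{Eulerian transformation}, the linear operator on $\R[t]$ with $\A(t^n)=A_n(t)$, maps every polynomial with only real, nonpositive zeros to a real-rooted polynomial. This was refuted by Br\"and\'en and Jochemko~\cite{BJ}, one counterexample being $(t+5)^5$.

The conjecture survives if the zeros are kept near the origin. Extending work of Haglund and Zhang~\cite{HZ}, Br\"and\'en and Jochemko~\cite[Theorem~4.4]{BJ} proved that for $0<q\le1$ the polynomial $\A((t+q)^n)$ is real-rooted and strictly interlaces $\A((t+q)^{n+1})$. Athanasiadis~\cite{Ath} then proved their conjecture that $\A(f)$ is real-rooted for all $f$ in the cone spanned by the polynomials $t^k(1+t)^{n-k}$. Related results are due to Liu and Yan~\cite{LY}, and Ma~\cite{Ma} recently extended the theorem to cycle-weighted Eulerian polynomials. The cone contains every monic polynomial of degree $n$ with all zeros in $[-1,0]$, but it does not contain $(t+q)^n$ for any $q>1$ and $n\ge1$. To our knowledge, Brenti's statement has not been established for any interval larger than $[-1,0]$.

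Here we find the optimal interval. Let $c$ be the smallest $q>0$ for which $\A((t+q)^8)$ has a multiple zero. We show that $2.88<c<2.89$, and that $\A(f)$ is real-rooted for every polynomial $f$, of any degree, whose zeros lie in $[-c,0]$. On the other hand, $\A((t+q)^8)$ has non-real zeros for every $q>c$ (Theorem~\ref{thm:main}). This also gives the exact range of $q\ge0$ in the real-rootedness theorem of~\cite{BJ}. The accompanying interlacing extends to $0<q\le2$ (Corollary~\ref{cor:interlacing}).

Sections~\ref{sec:common}--\ref{sec:two} concern the polynomials $\A((t+q)^n)$. In Section~\ref{sec:common} we study the common zeros of consecutive ones. In Section~\ref{sec:fourier} a Fourier expansion separates the two largest zeros from the others, and in Section~\ref{sec:two} we prepare the proof that these two collide first in degree eight. The general case is treated in Section~\ref{sec:real}, where we show that an extremal counterexample would be $(t+q)^n$ or $t(t+q)^{n-1}$ (Theorem~\ref{thm:induction}). Sharpness is proved in Section~\ref{sec:sharp}.

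\section{Common zeros}\label{sec:common}

For $\theta\in\R_{\ge0}^n$ let $f=(t+\theta_1)\cdots(t+\theta_n)$, and put
\[
F=\A(f),\qquad F^+=\A(tf),\qquad F_i=\frac{\partial F}{\partial\theta_i}=\A\Big(\frac{f}{t+\theta_i}\Big).
\]
These polynomials are monic and have nonnegative coefficients. We define $F_i^+$ and $F_{ik}$ in the same way, so that $F=F_i^++\theta_iF_i$. A prime on a polynomial in $t$ denotes $\partial/\partial t$. The classical identities $A_{k+1}=t(1-t)A_k'+(k+1)tA_k$ and $\sum_{m\ge0}m^kt^m=A_k/(1-t)^{k+1}$ give
\begin{align}
F^+&=t\Big((1-t)F'+(n+1)F-\sum_i\theta_iF_i\Big),\label{eq:rec}\\
F(t)&=(1-t)\sum_{m\ge0}f\big((1-t)m\big)t^m\qquad(|t|<1).\label{eq:series}
\end{align}

Write $P_n=P_n(t,q)=\A((t+q)^n)$. For $t<0$ and $q\ge0$ we use throughout the coordinates
\[
u=-t,\qquad x=\frac q{1+u},
\]
and we set $H_n=(1+u)^{-n-1}P_n$. For $u<1$ we have $H_n=\sum_{m\ge0}(m+x)^n(-u)^m$. Hence, for all $u>0$,
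\begin{equation}\label{eq:H}
\begin{gathered}
H_n(x)+uH_n(x+1)=x^n,\\
\partial_xH_{n+1}=(n+1)H_n,\qquad u\,\partial_u(u^xH_n)=u^xH_{n+1}.
\end{gathered}
\end{equation}
The next proof uses a piecewise polynomial extension of $H_n$, which on $(-\infty,1]$ is a multiple of one of Schoenberg's exponential Euler splines~\cite{Schoenberg}.

\begin{lem}\label{lem:sign}
Let $n\ge2$, $t<0$ and $q\ge0$. If $P_n=0$ and $P_{n-1}\le0$, then $P_{n+1}>0$.
\end{lem}

\begin{proof}
Fix $u$. For $n\ge1$, extend $H_n$ from $x\ge0$ to $\R$ by the rule $H_n(x)=-uH_n(x+1)$ for $x<0$. The extensions are continuous, they satisfy $\partial_xH_{n+1}=(n+1)H_n$, and
\begin{equation}\label{eq:shift}
H_n(x-1)+uH_n(x)\ge0\qquad\text{for all }x\in\R .
\end{equation}
We claim that for all $n\ge1$,
\begin{equation}\label{eq:gap}
a<b<a+1,\quad H_n(a)\le0,\quad H_n(b)\le0\quad\Longrightarrow\quad H_n<0\text{ on }(a,b).
\end{equation}
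The zeros of $H_1$ are the numbers $u/(1+u)-k$ with $k=0,1,\ldots$, and $H_1$ changes sign at each of them. So \eqref{eq:gap} holds for $n=1$. Suppose that it holds for $H_n$, but fails for $H_{n+1}$ on $(a,b)$. Then $H_{n+1}$ attains its maximum over $[a,b]$ at an interior point $y$. We have $H_n(y)=0$, and $H_n(b')\le0$ for some $b'\in(y,b)$. By \eqref{eq:gap}, $H_n>0$ on $(b'-1,y)$. Hence $H_{n+1}(b-1)<H_{n+1}(a)\le0$. Since $H_{n+1}(b)\le0$, this contradicts \eqref{eq:shift} and proves the claim.

Now let $n\ge2$, and let $x$ be any real number with $H_n(x)=0$ and $H_{n-1}(x)\le0$. By \eqref{eq:shift}, $H_n(x-1)\ge H_n(x)$, so $H_{n-1}(a)\le0$ for some $a\in(x-1,x)$. By \eqref{eq:gap}, $H_{n-1}<0$ on $(a,x)$, and thus $H_n>0$ on $(a,x)$. By \eqref{eq:gap} again, $H_n>0$ on all of $(x-1,x)$. Therefore $H_{n+1}(x)>H_{n+1}(x-1)$, and \eqref{eq:shift} gives $H_{n+1}(x)>0$.
\end{proof}

\begin{lem}\label{lem:common}
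Let $0<q\le3$, and suppose that $P_n$ and $P_{n+1}$ have a common zero $t=-u<0$. Then $q>2+u$. Consequently $u<1$, $x>3/2$ and $n\ge4$.
\end{lem}

\begin{proof}
With $\lambda=q-u$ we have
\begin{equation}\label{eq:small}
P_0=1,\quad P_1=\lambda,\quad P_2=\lambda^2-u,\quad P_3=\lambda^3-3\lambda u-u+u^2 .
\end{equation}
So $n\ge2$, and $H_{n-1}(x)>0$ by Lemma~\ref{lem:sign}. If $x\le1$, then at $x-1$ the extended functions satisfy $H_{n-1}<0$ and $H_n=H_{n+1}=0$. The preceding proof excludes this. Thus $q=1+u+\gamma$ with $\gamma>0$.

Suppose that $\gamma\le1$, and let $B_k(t)=P_k(t,1+\gamma-t)$. Then $B_1=1+\gamma$, $B_2=t+(1+\gamma)^2$, and \eqref{eq:rec} gives
\[
B_{k+1}=(1+\gamma+kt)B_k+t\big((1-t)B_k'-k\gamma B_{k-1}\big).
\]
So for $k\ge2$ the polynomial $B_k$ is monic of degree $k-1$, and $B_k(0)>0$. Assume inductively that its zeros are $0>s_1>\cdots>s_{k-1}$ and that $B_{k-1}$ strictly interlaces it. Then $k\gamma B_{k-1}/B_k=\sum_jv_j/(t-s_j)$ with all $v_j>0$. Since $B_k(1)=k!\sum_{i\le k}\gamma^i/i!>kB_{k-1}(1)$, evaluation at $t=1$ gives $v_j<1-s_j$. Hence
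\[
B_{k+1}(s_j)=s_jB_k'(s_j)(1-s_j-v_j)
\]
has sign $(-1)^j$. It follows that $B_{k+1}$ has $k$ negative zeros, strictly interlaced by those of $B_k$. In particular $B_n$ and $B_{n+1}$ have no common zero, a contradiction.

Thus $q>2+u$, which gives $u<1$, $x>3/2$ and $\lambda>2$. All the values in \eqref{eq:small} are then positive, so $n\ge4$.
\end{proof}

\section{Fourier expansion}\label{sec:fourier}

The expansion in this section is classical. Sobolev~\cite{Sobolev} used it to locate the zeros of Eulerian polynomials, and \cite{NRV} treats the asymptotics for general $x$. We need explicit inequalities. Put
\[
\sigma=-\log u,\qquad z=\sigma+\pi\mathrm i,\qquad \alpha=\arg z\in(0,\pi),\qquad \nu=\pi/\alpha .
\]
Then $|z|=\pi/\sin\alpha$ and $\sigma\le\nu\le|z|$. Define the \emph{phase}
\[
\psi_k=\frac{(k+1)\alpha}{\pi}-x .
\]
It increases with $u$, whether $x$ or $q$ is held fixed. For fixed $q$ it runs from $-q$ to $k+1$.

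Let $z_l=\sigma+(2l+1)\pi\mathrm i$ and $a_+=\max(a,0)$. For $k\ge1$ and $u<1$, Poisson summation gives Lipschitz's formula
\[
\sum_{m\in\Z}(-1)^m(m+x)_+^k\,u^{m+x}=k!\sum_{l\in\Z}\frac{e^{(2l+1)\pi\mathrm ix}}{z_l^{k+1}} .
\]
Moving the terms with $m<0$ to the right, we obtain
\begin{equation}\label{eq:fourier}
E_k:=\frac{u^x|z|^{k+1}}{2\,k!}H_k=\Re\big(e^{-\pi\mathrm i\psi_k}\Gamma_k\big)+r_k ,
\end{equation}
where $\Gamma_k=\sum_{l\ge0}e^{2\pi\mathrm ilx}(z/z_l)^{k+1}$ and
\[
r_k=\sum_{m\ge1}(-1)^{m-1}\rho_k(x-m),\qquad
\rho_k(a)=\frac{a_+^k\,u^a|z|^{k+1}}{2\,k!}.
\]
Both sides of \eqref{eq:fourier} are analytic in $\sigma$, so the identity holds for all $u>0$.

\begin{lem}\label{lem:fourier}
Let $k\ge1$.
\begin{itemize}
\item[(i)] $\Re\Gamma_k>1/2$.
\item[(ii)] If $\psi_k\ge0$, then $0\le r_k\le\rho_k(x-1)$.
\item[(iii)] If $\pi/6\le\alpha\le\pi/2$ and $(k+1)\alpha\ge2\pi$, then $|\Gamma_k-1|<0.015$.
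\end{itemize}
\end{lem}

\begin{proof}
(i) We have $k!\,(z/z_l)^{k+1}=\int_0^\infty y^ke^{-y}e^{-2\pi\mathrm ily/z}\,dy$. Summing over $l$,
\[
\Gamma_k=\frac1{k!}\int_0^\infty\frac{y^ke^{-y}}{1-\omega(y)}\,dy,\qquad \omega(y)=e^{2\pi\mathrm i(x-y/z)} .
\]
Here $|\omega|<1$, so $\Re\big(1/(1-\omega)\big)>1/2$.

(ii) We may assume $x>1$. Then $\sigma(x-1)\le\nu(x-1)\le k+1-\nu\le k$, so $\rho_k$ increases on $[0,x-1]$. Thus $r_k$ is an alternating sum of decreasing terms.

(iii) For $l\ge1$ let $M=4l(l+1)\ge8$, so that $|z_l/z|^2=1+M\sin^2\alpha$. We have $(1+M\sin^2\alpha)^{\pi/(2\alpha)}\ge1+M$. For $\alpha\ge\pi/4$ this follows from Bernoulli's inequality and $\sin^2\alpha\ge2\alpha/\pi$, and for $\alpha\le\pi/4$ from $(1+M/4)^2\ge1+M$. Hence $|\Gamma_k-1|\le\sum_{l\ge1}(2l+1)^{-4}<0.015$.
\end{proof}

For $n\ge2$ and $q\ge0$, let $b_n(q)$ be the unique $t<0$ at which $\psi_n=2$. It depends continuously on $q$.

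\begin{lem}\label{lem:barrier}
We have $P_n(b_n(q),q)>0$. If $P_n(t,q')$ is real-rooted for all $q'\in[0,q]$, then exactly two zeros of $P_n(t,q)$, counted with multiplicity, exceed $b_n(q)$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{eq:fourier} and Lemma~\ref{lem:fourier}(i),(ii). By continuity it then suffices to prove the second for $q=0$. In that case $r_n=0$, so $A_n$ has sign $(-1)^j$ where $\psi_n=j$, for $j=1,\ldots,n$. Thus $A_n$ has a zero with $j<\psi_n<j+1$ for each $j=1,\ldots,n-1$, and its remaining zero is $0$.
\end{proof}

\begin{lem}\label{lem:rho}
Suppose that $q\le2.9$, $x>1$, $\pi/6\le\alpha\le\pi/2$ and $\psi_k\ge2$. Then
\[
\rho_{k-2+i}(x-1)\le2^{-i}\min(1.4,\ x-0.15)\qquad\text{for }i=0,1,2,\ldots
\]
\end{lem}

\begin{proof}
Put $m=k-2$, $\xi=x-1$ and $h=2|z|-\sigma$. The hypotheses give $m\ge(\xi+3)\nu-3$ and $2\le\nu\le6$. Hence $m\ge4$ and $\nu\le\min(6,1+m/3)$. Since $\sin^{-2}\alpha-\alpha^{-2}$ is increasing, $|z|^2\le\nu^2+\pi^2-4\le2.9m$. Stirling's bound $a^l/l!\le e^a/\sqrt{2\pi l}$, with $a=2\xi|z|$ and $l=m+i$, now gives
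\[
\rho_{m+i}(\xi)\le0.34\cdot2^{-i}e^{L},\qquad L=L(\xi,\sigma)=\xi h-\big((\xi+3)\nu-3\big)\log2 .
\]
As $h\ge\nu$, the function $L$ increases with $\xi$. As functions of $\sigma\ge0$, both $h$ and $\nu$ are convex, with $dh/d\sigma<1$ and $d\nu/d\sigma=(\sin\alpha/\alpha)^2\ge4/\pi^2$. Moreover $\xi$ is at most the concave function $2.9/(1+e^{-\sigma})-1$. We bound this function and $\nu$ by their tangents, at $\sigma=1$ in the first row below and at $\sigma=1.3$ in the second, and we bound $h$ by its chords.
\begin{center}\small
\begin{tabular}{c|c|c|c|c}
$\sigma\in$&$\xi\le$&$\nu\ge$&$h\le$&$L\le$\\ \hline
$[0,1]$&$.55+.58\sigma$&$1.91+.57\sigma$&$6.29-.69\sigma$&$.84+1.1\sigma-.62\sigma^2$\\
$[1,2.5]$&$.65+.49\sigma$&$1.87+.61\sigma$&$5.6$&$.99+.567\sigma-.207\sigma^2$
\end{tabular}
\end{center}
Both quadratics are less than $1.4$ everywhere. For $\sigma\ge2.5$ we have $d\nu/d\sigma\ge0.61$, so $L\le L(1.9,\sigma)\le L(1.9,2.5)<1.2$. Since $0.34\,e^{1.4}<1.4$, the lemma follows for $x\ge1.55$. If $x<1.55$, then $L\le L(0.55,\sigma)\le L(0.55,0)<0.62$, and $0.34\,e^{0.62}<0.85<x-0.15$.
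\end{proof}

\section{The two largest zeros}\label{sec:two}

For $n\ge2$ and $q>0$ consider the continuous function
\[
\mu_n(q)=\min\{P_n(t,q): b_n(q)\le t\le0\}.
\]

\begin{lem}\label{lem:mu}
The function $\mu_n$ has at most one zero in $(0,\infty)$, and at a zero it changes sign from negative to positive.
\end{lem}

\begin{proof}
Let $\mu_n(q)=0$. Since $P_n$ is positive at both ends of $[b_n(q),0]$, each point where the minimum is attained is a multiple zero of $P_n$. There \eqref{eq:rec} gives $P_{n+1}=nquP_{n-1}$, so $P_{n-1}>0$ by Lemma~\ref{lem:sign}. Thus $\partial P_n/\partial q=nP_{n-1}$ is positive at all these points, and $\mu_n$ changes sign from negative to positive at $q$. A continuous function which does this at every zero has at most one zero.
\end{proof}

\begin{prop}\label{prop:mu}
If $n\ge2$ and $n\ne8$, then $\mu_n<0$ on $(0,2.89]$. Moreover $\mu_8<0$ on $(0,2.88]$.
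\end{prop}

\begin{proof}
By Lemma~\ref{lem:mu}, it suffices to find one point with $P_n<0$, $\psi_n\le2$ and $q\ge2.89$, or $q\ge2.88$ if $n=8$. For $n=8$ we have $P_8(-0.28,2.88)\approx-1.25$, with $\psi_8\approx1.15$. For the other $n\le13$ we take $q=2.89$ and the following values of $u$. In each case $\psi_n<1.4$, and $P_n$ is rounded.
\begin{center}\footnotesize\setlength{\tabcolsep}{3pt}
\begin{tabular}{c|ccccccccccc}
$n$&2&3&4&5&6&7&9&10&11&12&13\\ \hline
$u$&3&2&1&0.8&0.5&0.4&0.2&0.14&0.1&0.07&0.05\\
$P_n$&$-3.0$&$-2.6$&$-3.7$&$-4.7$&$-3.6$&$-1.7$&$-22$&$-280$&$-1980$&$-9270$&$-41600$
\end{tabular}
\end{center}

For $n\ge14$ we take $x=3$, so that $q>3$. At $u=1/20$ we have $H_{14}\approx-1.9\cdot10^4$ and $\psi_{14}\approx0.86$. Suppose that $14\le n\le20$, and that $H_n<0$ and $\psi_n<2$ at some $u\le1/20$. Then $\psi_{n+1}<2$ there. Indeed, otherwise $(n+2)\alpha\ge5\pi$, so that $\pi/6<\alpha<\pi/3$ and $2\pi-\alpha\le\pi\psi_n<2\pi$, and Lemma~\ref{lem:fourier} gives $E_n\ge\cos\alpha-0.015>0$. By the last identity in \eqref{eq:H} and the mean value theorem, $H_{n+1}<0$ at some smaller value of $u$, where still $\psi_{n+1}<2$. This settles $n\le21$.

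For $n\ge22$ take $u=2(3/4)^n$. The log-concave sequence $(1+m/3)^nu^m$ begins $1,\,2,\,4(15/16)^n$, and its third term is less than $1$. So its alternating sum $3^{-n}H_n$ is negative. Finally $\nu\ge\sigma\ge(n+1)/5$, so $\psi_n\le2$.
\end{proof}

From now on, $c$ denotes the largest number in $(0,2.89]$ such that $\mu_8<0$ on $(0,c)$. We will see in Section~\ref{sec:sharp} that this is the constant of the introduction. By Proposition~\ref{prop:mu}, $c>2.88$ and
\begin{equation}\label{eq:mu}
\mu_n(q)<0\qquad\text{for all }n\ge2\text{ and }0<q<c .
\end{equation}

\section{Real-rootedness and interlacing}\label{sec:real}

The induction in this section uses a weakened form of interlacing, which does not compare the largest zero of $F_i$ with the second largest zero of $F$.

\begin{thm}\label{thm:induction}
Let $n\ge1$ and $\theta\in[0,c)^n$.
\begin{itemize}
\item[(a)] $F$ has $n$ simple real zeros $0\ge t_1>\cdots>t_n$.
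\item[(b)] If $n\ge2$ and $\tau_1>\cdots>\tau_{n-1}$ are the zeros of any one $F_i$, then $t_1\ge\tau_1$, and $t_j>\tau_j>t_{j+1}$ for $2\le j\le n-1$.
\item[(c)] $(-1)^jF^+(t_j)>0$ for $2\le j\le n$.
\end{itemize}
\end{thm}

\begin{proof}
The case $n=1$ is trivial. For $\theta=0$ the statement follows from Frobenius' theorem and \eqref{eq:rec}. Let $n\ge2$, and assume the theorem in lower degrees. We set $t_{n+1}=\tau_n=-\infty$.

\smallskip
\emph{Step 1: If $q<c$ and $F$ is real-rooted for all $\theta\in[0,q]^n$, then \textup{(b)} holds on this cube.}
By (c) in degree $n-1$, we have $F(\tau_j)=F_i^+(\tau_j)\ne0$ for $2\le j\le n-1$. So the inequalities $t_j>\tau_j>t_{j+1}$ extend by continuity from $\theta=0$ to the whole cube. Now let $\theta_i$ run through $[0,q]$, with the other coordinates fixed. For $\theta_i=0$ we have $t_1=0\ge\tau_1$. If $F_i^+(\tau_1)\ne0$, then $t_1$ never equals $\tau_1$, so it remains larger. If $F_i^+(\tau_1)=0$, then $\tau_1$ is always a zero of $F$. In both cases $t_1\ge\tau_1$.

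\smallskip
\emph{Step 2: Proof of \textup{(a)} and \textup{(b)}.}
By continuity and Step 1, it suffices to show that $F$ has no multiple complex zero for $\theta\in[0,c)^n$. Otherwise, choose a counterexample with $q=\max_i\theta_i$ minimal. Then $q>0$, and $F$ is real-rooted throughout $[0,q]^n$. By Step 1 the multiple zero is the double zero $t_0=t_1=t_2$. Thus $F''(t_0)>0$. Also $t_0<0$, since $F'(0)=f(1)-f(0)>0$.

By Step 1 and induction, the inequality $t_1\ge\tau_1$ applies to all monic divisors $g$ of $f$ of degree at least two. Hence $\A(g)(t_0)\ge0$ for every monic divisor $g$, and if equality holds for $g$, then it holds for every multiple of $g$ that divides $f$.

Let $p=\theta_i$ be the smallest coordinate, and suppose that $p<q$. If $F_i(t_0)>0$, then a small increase of $\theta_i$ turns the double zero into two non-real zeros, which is impossible. So $F_i(t_0)=0$. Let $g$ be a minimal monic divisor of $f/(t+p)$ with $\A(g)(t_0)=0$. If $g=(t+r)g_1$, then $\A(g_1)(t_0)>0$ and
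\[
0\le\A\big((t+p)g_1\big)(t_0)=(p-r)\A(g_1)(t_0),
\]
so $r=p$. Thus $g=(t+p)^k$ for some $k\ge1$, and $(t+p)(t+q)g$ divides $f$. It follows that $P_k$, $P_{k+1}$ and $P_{k+2}$ all vanish at $(t_0,p)$, contrary to Lemma~\ref{lem:sign}.

Hence $f=(t+q)^n$. But then Lemma~\ref{lem:barrier} gives $\mu_n(q)=0$, contrary to \eqref{eq:mu}.

\smallskip
\emph{Step 3: If $j\ge2$ and $F^+(t_j)=0$, then $t_j<-1/20$. In particular $\alpha>\pi/4$ at $t_j$.}
Let $s=1/50$. We claim that for every $i$,
\begin{equation}\label{eq:residue}
\frac{F_i(t_j)}{F'(t_j)}\le(s-t_j)\frac{F_i(s)}{F(s)} .
\end{equation}
If $\tau_1\ge t_2$, then all residues of $F_i/F$ are nonnegative by (b), and \eqref{eq:residue} follows from the partial fraction expansion. Suppose that $\tau_1<t_2$. For $j=2$ the left side is negative. For $j\ge3$ we apply the same argument to the product of $F_i/F$ and $(t-t_2)/(t-\tau_1)$, which has positive residues. The extra factor exceeds $1$ at $t_j$ and is less than $1$ at $s$, so \eqref{eq:residue} again follows.

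Put $x_i=\theta_i/(1-s)$ and $g(m)=\prod_i(m+x_i)$. Let $\mathbb E$ denote expectation over the integers $m\ge0$, with weights proportional to $g(m)s^m$. Whenever $g(m)>0$ we have
\[
\frac{x_i}{m+x_i}\le\frac{x_i+1/2}{m+x_i+1/2}\le3.57\log\frac{m+1+x_i}{m+x_i}.
\]
By \eqref{eq:series} and Jensen's inequality,
\[
\sum_i\frac{\theta_iF_i(s)}{F(s)}=\mathbb E\sum_i\frac{x_i}{m+x_i}
\le3.57\log\mathbb E\,\frac{g(m+1)}{g(m)}\le3.57\log50<14 .
\]
Now \eqref{eq:rec} and \eqref{eq:residue} give $1-t_j=\sum_i\theta_iF_i(t_j)/F'(t_j)\le14(s-t_j)$. Hence $t_j<-1/20$.

\smallskip
\emph{Step 4: Reduction of \textup{(c)} to two families.}
If (c) fails, then by continuity $F^+(t_j)=0$ for some $\theta$ and some $j\ge2$. Call such a pair $(\theta,j)$ \emph{extremal} if $q=\max_i\theta_i$ is as small as possible, and fix an extremal pair. Then $q>0$, and the smooth function $(-1)^jF^+(t_j)$ is nonnegative on $[0,q]^n$ and vanishes at $\theta$. Put
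\[
p=-\frac{(F^+)'(t_j)}{F'(t_j)},\qquad w_i=(-1)^{j-1}F_i(t_j).
\]
Since $\partial t_j/\partial\theta_i=-F_i(t_j)/F'(t_j)$ and $F_i^+(t_j)=-\theta_iF_i(t_j)$, the $i$-th partial derivative of this function is $(\theta_i-p)w_i$. Therefore
\begin{equation}\label{eq:kkt}
(\theta_i-p)w_i\le0\ \text{ if }\theta_i>0,\qquad(\theta_i-p)w_i\ge0\ \text{ if }\theta_i<q .
\end{equation}
If $j\ge3$, then all $w_i$ are positive by (b). In this case \eqref{eq:kkt} gives first $p\ge q$, and then $\theta_i=q$ for all $i$.

Let $j=2$. By \eqref{eq:rec}, $\sum_i\theta_iw_i=-(1-t_2)F'(t_2)>0$, so $w_k>0$ for some $k$. Suppose that $w_i\le0$. By (b), $t_2$ is then at least the largest zero of $F_i$, and so $F_{ik}(t_2)\ge0$. Since
\[
0<w_k-w_i=(\theta_k-\theta_i)F_{ik}(t_2),
\]
we get $\theta_i<\theta_k\le q$. Thus, in every extremal pair, $\theta_i=q$ implies $w_i>0$. In particular $p\ge q$, by \eqref{eq:kkt}.

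Now let $\theta_i<q$. Then $w_i\le0$ by \eqref{eq:kkt}. If $w_i=0$, then $F_i$ and $F_i^+$ vanish at $t_2$, so the values of $F$ and $F^+$ at this point do not depend on $\theta_i$. By (a), the point remains the second zero of $F$ as $\theta_i$ increases to $q$. This yields an extremal pair with $\theta_i=q$ and $w_i=0$, which is impossible. So $w_i<0$, and \eqref{eq:kkt} forces $\theta_i=0$. Moreover all zeros of $F_i$ are less than $t_2$, so $F_i(0)\ne0$ and no other coordinate vanishes. Two cases remain:
\begin{itemize}
\item[(I)] $f=(t+q)^n$ and $(-1)^{j-1}P_{n-1}(t_j,q)>0$;
\item[(II)] $f=t(t+q)^{n-1}$, $j=2$, $p\ge q$, and all zeros of $P_{n-1}(t,q)$ are less than $t_2$.
\end{itemize}

\smallskip
\emph{Step 5: Case \textup{(I)} is impossible.}
At $t_j$ we have $P_n=P_{n+1}=0$, so $P_{n-1}>0$ by Lemma~\ref{lem:sign}. Thus $j\ge3$, and $\psi_n>2$ by Lemma~\ref{lem:barrier}. By Lemma~\ref{lem:common} and Step 3, $x>3/2$ and $\pi/4<\alpha<\pi/2$. Since $E_n=E_{n+1}=0$ and $\pi\psi_{n+1}-\pi\psi_n=\alpha$, Lemmas~\ref{lem:fourier} and~\ref{lem:rho} give
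\[
\sin\alpha\le|\cos\pi\psi_n|+|\cos\pi\psi_{n+1}|\le\frac{1.4}4+\frac{1.4}8+0.03<\sin\frac\pi4 ,
\]
a contradiction.

\smallskip
\emph{Step 6: Case \textup{(II)} is impossible.}
Here $F=P_n-qP_{n-1}$. Put
\[
G=F^++qF=P_{n+1}-qP_n .
\]
We first show that
\begin{equation}\label{eq:G}
G<0\quad\text{on }(t_3,t_2).
\end{equation}
Let $\tau_1>\tau_2>\cdots$ be the zeros of $P_{n-1}$. Since $t_3<\tau_1<t_2$, we have $P_n(\tau_1,q)=F(\tau_1)>0$. For parameters in $(0,1]$, the polynomial $P_n$ is negative at the largest zero of $P_{n-1}$, by the interlacing in \cite[Theorem~4.4]{BJ}. So $P_{n-1}$ and $P_n$ have a common negative zero for some parameter in $(1,q)$. Lemma~\ref{lem:common} gives $q>2$ and $n\ge5$.

For $k\ge3$ we have $(-1)^kG(t_k)=(-1)^kF^+(t_k)\ge0$. The inequality is strict, because by Step 4 the pair $(\theta,k)$ is not extremal. So $G$ has at least $n-2$ zeros in $(-\infty,t_3)$. It has at least three zeros in $[t_2,0]$, counted with multiplicity, because
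\[
G(0)=G(t_2)=0,\qquad G'(0)>0,\qquad G'(t_2)=(q-p)F'(t_2)\ge0 .
\]
As $\deg G=n+1$ and $G(t_3)<0$, this proves \eqref{eq:G}.

We now test \eqref{eq:G} at the point $b=b_{n+1}(q)$. At $t=-1$ we have $\psi_{n+1}=(n+2-q)/2>2$, so $\alpha<\pi/2$ and $x>1$ at $b$. At $t_2$ we have $\alpha>\pi/4$ by Step 3, and $\psi_{n-1}<2$ by Lemma~\ref{lem:barrier}. Hence $n<4(x_*+2)$, where $x_*=q/(1-t_2)$. At the point where $\alpha=\pi/6$ we have $x>x_*$, and so $\psi_{n+1}<(4x_*+10)/6-x_*<2$. Thus $\alpha>\pi/6$ at $b$.

In the rest of the proof, $x$, $\alpha$ and $z$ are evaluated at $b$. There $n\alpha=\pi(x+2)-2\alpha>2\pi$, so Lemma~\ref{lem:fourier}(iii) applies for $k\ge n-1$. For $k\in\{n-1,n\}$, the number $P_{k+1}-qP_k$ is a positive multiple of $D_k=\frac{k+1}{|z|}E_{k+1}-xE_k$. Since $x<3$, we have $\frac{k+1}{|z|}+x\le2x+2<8$ and
\[
\frac{k+1}{|z|}r_{k+1}-xr_k=-\rho_k(x-1)+2\rho_k(x-2)\ge-\rho_k(x-1).
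\]
So \eqref{eq:fourier} gives $D_k\ge T_k-0.12-\rho_k(x-1)$, where
\[
T_k=\frac{k+1}{|z|}\cos\pi\psi_{k+1}-x\cos\pi\psi_k .
\]
Using $\psi_{n+1}=2$ and $\tan\alpha\ge\alpha+\alpha^3/3$, we find
\begin{align*}
T_n&=\Big(x+2-\frac\alpha\pi\Big)\frac{\sin\alpha}\alpha-x\cos\alpha\ge\frac3\pi,\\
T_{n-1}&=\Big(x+2-\frac{2\alpha}\pi\Big)\frac{\sin\alpha\cos\alpha}\alpha-x\cos2\alpha\\
&\ge x\sin^2\alpha+2\Big(1-\frac\alpha\pi+\frac{\alpha^2}6\Big)\cos^2\alpha\ge\min(x,1.6).
\end{align*}
By Lemma~\ref{lem:rho}, $\rho_n(x-1)\le0.7$ and $\rho_{n-1}(x-1)\le\min(1.4,x-0.15)$. Hence $D_{n-1}$ and $D_n$ are positive, that is, $F(b)>0$ and $G(b)>0$.

Finally, $b>b_{n-1}(q)>\tau_3>t_4$ by Lemma~\ref{lem:barrier} and (b). Since $b<0$, and $t_1=0$, the inequality $F(b)>0$ forces $b\in(t_3,t_2)$. This contradicts \eqref{eq:G}, and (c) is proved.
\end{proof}

\begin{cor}\label{cor:interlacing}
For all $n\ge0$ and $0<q\le2$, the polynomial $\A((t+q)^n)$ strictly interlaces $\A((t+q)^{n+1})$.
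\end{cor}

\begin{proof}
For $q\le1$ this is \cite[Theorem~4.4]{BJ}. As $q$ increases to $2$, the zeros of both polynomials stay real and simple by Theorem~\ref{thm:induction}, and they never meet by Lemma~\ref{lem:common}.
\end{proof}

\section{The sharp form of Brenti's conjecture}\label{sec:sharp}

We will detect non-real zeros by Newton's inequality: a real-rooted polynomial $P$ of degree eight satisfies
\begin{equation}\label{eq:newton}
8PP''\le7(P')^2\quad\text{on }\R .
\end{equation}

\begin{thm}\label{thm:main}
The number $c$ is the smallest $q>0$ for which $\A((t+q)^8)$ has a multiple zero, and $2.88<c<2.89$. For $q\ge0$ the following are equivalent.
\begin{itemize}
\item[(i)] $\A(f)$ is real-rooted for every $f\in\R[t]$ whose zeros all lie in $[-q,0]$.
\item[(ii)] $\A((t+q)^n)$ is real-rooted for every $n$.
\item[(iii)] $\A((t+q)^8)$ is real-rooted.
\item[(iv)] $q\le c$.
\end{itemize}
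\end{thm}

\begin{proof}
A limit of monic real-rooted polynomials of a fixed degree is real-rooted. So Theorem~\ref{thm:induction} shows that (iv) implies (i). Clearly (i) implies (ii), and (ii) implies (iii).

At $(t,q)=(-0.28,2.89)$ we have $P_8\approx4.43$, $P_8'\approx304$ and $P_8''\approx49400$, which violates \eqref{eq:newton}. Hence $c<2.89$, and $\mu_8(c)=0$ by the definition of $c$. Thus $P_8(t,c)$ has a multiple zero, whereas by Theorem~\ref{thm:induction} the polynomial $P_8(t,q)$ has none for $0\le q<c$.

It remains to show that $P_8(t,q)$ is not real-rooted for any $q>c$. At $t=-1/2$,
\begin{align*}
P_8&=q^8-4q^7-7q^6+21q^5+\tfrac{525}8q^4-\tfrac{147}4q^3-\tfrac{3087}{16}q^2-\tfrac{477}{16}q+\tfrac{19935}{256},\\
P_8'&=8q^7-126q^5-\tfrac{315}2q^4+\tfrac{1323}2q^3+\tfrac{2079}2q^2-\tfrac{5373}8q-\tfrac{46899}{64},\\
P_8''&=56q^6+280q^5-560q^4-3948q^3-\tfrac{1491}2q^2+\tfrac{18579}2q+\tfrac{50409}{16}.
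\end{align*}
When expanded in powers of $q-7/2$, the polynomial $8P_8P_8''-7(P_8')^2$ has degree $13$ and positive coefficients. So \eqref{eq:newton} fails for $q\ge7/2$.

Let $c<q<7/2$. Then $\mu_8(q)>0$ by Lemma~\ref{lem:mu}, and $\psi_8<1.96$ at $t=-1/2$. Hence $P_8$ has no zero in $[-1/2,\infty)$. If it were real-rooted, then $P_8'(-1/2,q)$ would be positive. But $P_8'(-1/2,q)$ is a convex function of $q$ on $[2.88,3.5]$, and its values at the endpoints are approximately $-897$ and $-329$. This contradiction shows that (iii) implies (iv).
\end{proof}

\end{document}
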